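\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bfC}{{\mathbb C}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\overline{\partial}}
\newcommand{\grad}{\mathrm{grad}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[The Calabi decomposition for perturbed extremal metrics]{The optimal range of the Calabi decomposition for perturbed extremal K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Futaki extended Calabi's structure theorem for holomorphic vector fields to $t$-perturbed extremal K\"ahler metrics with $t$ small. We prove the theorem for every real $t$ such that $1+t\calR/2\pi$ is positive, $\calR$ being Calabi's curvature operator, and in odd dimensions also when it is semi-positive. This range is optimal in every dimension at least two. Outside the range even reductivity fails: each K\"ahler class on the one point blow-up of the projective plane contains a metric of constant perturbed scalar curvature for a suitable $t$.
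\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega,J)$ be a compact connected K\"ahler manifold of complex dimension $m$ with Chern forms $c_1,\dots,c_m$. For a real number $t$ the perturbed scalar curvature $S(J,t)$ is given by
\begin{equation}\label{S}
S(J,t)\,\omega^m=c_1\wedge\omega^{m-1}+t\,c_2\wedge\omega^{m-2}+\cdots+t^{m-1}c_m .
\end{equation}
It was introduced by Futaki \cite{futaki06}, following work of Bando \cite{bando}. He showed that for small $t$ it is a moment map on the space of compatible complex structures, which generalizes the theorem of Donaldson \cite{donaldson} and Fujiki \cite{fujiki} for $t=0$; see also \cite{DFR}. The metric is called \emph{$t$-perturbed extremal} if $\grad'S(J,t)$, the $(1,0)$-part of the gradient, is holomorphic.

Calabi \cite{calabi85} described the Lie algebra $\fh(M)$ of holomorphic vector fields when $t=0$. Using arguments of L.-J. Wang \cite{wang}, Futaki \cite{futaki08} obtained the same description for small $t$. Here ``small'' is not quantified. What the proof uses is that a certain Hermitian form, which depends on $t$ and on the curvature of the solution, is positive definite. As Pingali \cite{pingali} points out in his study of the top Chern form, these results do not directly cover large $t$. One would like to know whether a restriction on $t$ is needed at all and, if it is, what the right restriction is. In this paper we answer both questions.

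Let $\calR$ be Calabi's curvature operator, the Hermitian endomorphism of $\mathrm{Sym}^2T'M$ with
$$\langle\calR\zeta,\zeta\rangle=R_{j\bar ik\bar l}\,\zeta^{jk}\overline{\zeta^{il}}.$$
It is normalized so that $\calR=2$ for the Fubini--Study form $\I\p\bp\log(1+|z|^2)$. We identify a real vector field with its $(1,0)$-part. The Lie algebra $\fk$ of Killing vector fields is then a real subalgebra of $\fh(M)$.

\begin{theorem}\label{main1}
Let $t$ be any real number and let $M$ carry a $t$-perturbed extremal K\"ahler metric such that
\begin{equation}\label{hyp}
1+\frac t{2\pi}\calR\ \ge\ 0 .
\end{equation}
If $m$ is even, assume also that the kernel of this operator has dimension less than $m(m-1)/2$ on a dense subset of $M$. Then the following hold.
\begin{enumerate}
\item[(a)] $\fh_0(M):=\fk+\I\,\fk$ is a maximal reductive subalgebra of $\fh(M)$, and the identity component of the isometry group is a maximal compact connected subgroup of $\mathrm{Aut}(M)$.
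\item[(b)] $\grad'S(J,t)$ lies in $\fh_0(M)$, and its centralizer in $\fh(M)$ is $\fh_0(M)$.
\item[(c)] There is a semi-direct decomposition
$$\fh(M)=\fh_0(M)+\sum_{\lambda>0}\fh_\lambda(M),$$
where $\fh_\lambda(M)$ is the $\lambda$-eigenspace of $\mathrm{ad}(\grad'S(J,t))$.
\end{enumerate}
\end{theorem}

In particular strict inequality in (\ref{hyp}) suffices in all dimensions. The bound is one-sided and its constant does not depend on $m$.

If $S(J,t)$ is constant, the conclusion says that $\fh(M)=\fk+\I\,\fk$, so that $\fh(M)$ is reductive. Call a K\"ahler metric a \emph{counterexample} if $S(J,t)$ is constant and $\fh(M)\ne\fk+\I\,\fk$. The next theorem shows that the numerical bounds in Theorem \ref{main1} cannot be improved, and that without a hypothesis there is no restriction on $\fh(M)$.

\begin{theorem}\label{main2}
Let $\epsilon>0$.
\begin{enumerate}
\item[(a)] For every even $m$ and every $t\ne0$ there is a counterexample of dimension $m$ which satisfies {\rm(\ref{hyp})}, the kernel having dimension $m(m-1)/2$ everywhere.
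\item[(b)] For every odd $m\ge3$ and every $t\ne0$ there is a counterexample of dimension $m$ with $1+t\calR/2\pi\ge-\epsilon$.
\item[(c)] For every sufficiently large $m$ there are a real number $t$ and a counterexample of dimension $m$ such that $\fh(M)$ is not reductive and all eigenvalues of $t\calR/2\pi$ lie in $[-1-\epsilon,1+\epsilon]$.
\item[(d)] For every compact K\"ahler manifold $N$, with an arbitrary K\"ahler metric, and every $t>0$ there is a product $Y$ of hyperbolic curves such that $N\times Y$ has constant $S(J,t)$. Here $\fh(N\times Y)=\fh(N)$.
\end{enumerate}
\end{theorem}

These examples are products. The following one is not, and it shows that neither ellipticity nor the same bound on the holomorphic sectional curvature can replace (\ref{hyp}).

\begin{theorem}\label{main3}
Let $M$ be the blow-up of $\CP^2$ at one point, so that $\fh(M)$ is not reductive. Take any K\"ahler class and let $t$ be the area of the exceptional curve. Then the class contains an explicit metric of constant $S(J,t)$. Its holomorphic sectional curvature is $>-2\pi/t$, its bisectional curvature is $\ge-2\pi/t$, and the equation is elliptic at this metric.
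\end{theorem}

Failure is also not confined to isolated values of $t$.

\begin{theorem}\label{main4}
Let $m\ge4$ be even. There is $\delta>0$ such that, for every $t$ with $0<|t+\pi|<\delta$, the Fubini--Study class of $\CP^m$ contains a counterexample.
\end{theorem}

For $t>-\pi$ the Fubini--Study metric itself satisfies (\ref{hyp}) strictly. So it is not enough that the K\"ahler class contains one solution in the good range. We do not decide whether, in a fixed K\"ahler class, the conclusion of Theorem \ref{main1} holds for all solutions once $|t|$ is below a bound depending only on the class. By Theorem \ref{main3} no such bound is uniform over the classes of a given volume.

The new step in Theorem \ref{main1} is Proposition \ref{pos}, which shows that Futaki's Hermitian form is positive in the stated range. Condition (\ref{hyp}) means that $\omega\otimes I+\frac{\I}{2\pi}t\Theta$ is Nakano semi-positive, where $\Theta$ is the curvature form. The idea of expanding its determinant as a sum of squares is the one used for Chern forms of Nakano positive bundles; see Finski \cite{finski}. The rest of the proof follows Calabi and Futaki, except that, as in Diez--Ratiu \cite{DR}, no Hessian formula is needed. Theorems \ref{main3} and \ref{main4} use Calabi's ansatz \cite{calabi82,HS}, which Pingali \cite{pingali} and Sompurkar \cite{sompurkar} applied to the top Chern form of ruled surfaces. Our equation becomes algebraic under this ansatz, as happens for spherically symmetric solutions of Einstein--Gauss--Bonnet gravity \cite{BD}.

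Throughout we put $\tau=t/2\pi$. Tensors are written in unitary frames, repeated indices are summed, and indices after a comma denote successive covariant derivatives. For functions the comma is omitted.

\section{The perturbed Hermitian form}

Put
$$A_{j\bar ik\bar l}=\delta_{ji}\delta_{kl}+\tau R_{j\bar ik\bar l}.$$
Let $\varepsilon$ be the permutation symbol, and define
\begin{equation}\label{D}
D=\frac1{m!}\,\varepsilon_{j_1\cdots j_m}\varepsilon_{i_1\cdots i_m}\varepsilon_{k_1\cdots k_m}\varepsilon_{l_1\cdots l_m}\prod_{a=1}^mA_{j_a\bar i_ak_a\bar l_a},
\qquad Q^{j\bar ik\bar l}=\frac{\p D}{\p A_{j\bar ik\bar l}} .
\end{equation}
Then $\det(\omega\otimes I+\I\tau\Theta)=D\,\omega^m/m!$, so that
$$D=m!+\tau\sigma,\qquad \sigma:=2\pi\,m!\,S(J,t).$$
Both $D$ and $\tau\calR$ are unchanged when $(\omega,t)$ is replaced by $(c\omega,ct)$ with $c>0$.

We write $Q\cdot T=Q^{j\bar ik\bar l}T_{j\bar ik\bar l}$. For a symmetric $(2,0)$-tensor $\eta$ we put
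$$Q(\eta)=Q^{j\bar ik\bar l}\eta_{jk}\overline{\eta_{il}}.$$
Up to a positive factor, the integral of $Q(\eta)$ is the Hermitian form of \cite{futaki06,futaki08}. The identities in the next three lemmas hold for all real $t$. They are polynomial in $\tau$, so we may assume $\tau\ne0$ in their proofs.

\begin{lemma}\label{alg}
The divergence of $Q$ in each of its four indices vanishes, and $\sigma_p=Q\cdot R_{j\bar ik\bar l,p}$. For any tensor $h_{j\bar i}$, the pairing of $Q$ with each of
$$A_{p\bar ik\bar l}h_{j\bar p},\qquad A_{j\bar pk\bar l}h_{p\bar i},\qquad A_{j\bar ip\bar l}h_{k\bar p},\qquad A_{j\bar ik\bar p}h_{p\bar l}$$
is $D\tr h$.
\end{lemma}

\begin{proof}
By the second Bianchi identity $A_{j\bar ik\bar l,p}$ is symmetric in $j,k,p$, and $A_{j\bar ik\bar l,\bar p}$ is symmetric in $\bar i,\bar l,\bar p$. In a divergence of $Q$ two of these symmetric indices are contracted with the same $\varepsilon$, so the divergence is zero. The formula for $\sigma_p$ is the chain rule. Finally, applying a linear map to one index of $A$ multiplies $D$ by the determinant of that map. Differentiating this at the identity gives the last assertion.
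\end{proof}

For a complex valued function $u$ define
$$Lu=Q\cdot u_{\bar i\bar ljk},\qquad \overline Lu=Q\cdot u_{jk\bar i\bar l}.$$
Two integrations by parts and Lemma \ref{alg} give
\begin{equation}\label{parts}
\int_M v\,Lu\;\omega^m=\int_MQ^{j\bar ik\bar l}v_{jk}u_{\bar i\bar l}\;\omega^m=\int_M u\,\overline Lv\;\omega^m .
\end{equation}

\begin{lemma}\label{comm}
Let $\beta$ be a closed complex $1$-form, and put $h_{j\bar i}=\beta_{j,\bar i}=\beta_{\bar i,j}$ and $H=Q\cdot(h_{j\bar i,k\bar l}+R_{j\bar ip\bar l}h_{k\bar p})$. Then
$$Q\cdot\beta_{\bar i,\bar ljk}=H+\sigma_p\beta_{\bar p},\qquad Q\cdot\beta_{j,k\bar i\bar l}=H+\sigma_{\bar p}\beta_p .$$
In particular $(\overline L-L)u=\sigma_{\bar p}u_p-\sigma_pu_{\bar p}$.
\end{lemma}

\begin{proof}
The Ricci identities give
$$\beta_{j,k\bar i}=h_{j\bar i,k}+R_{j\bar ik\bar p}\beta_p,\qquad \beta_{\bar i,\bar lj}=h_{j\bar i,\bar l}+R_{j\bar ip\bar l}\beta_{\bar p}.$$
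Differentiating once more, and using the Bianchi and Ricci identities, we get
\begin{align*}
\beta_{j,k\bar i\bar l}&=h_{j\bar i,k\bar l}+R_{j\bar ik\bar p}h_{p\bar l}+R_{j\bar ik\bar l,\bar p}\beta_p,\\
\beta_{\bar i,\bar ljk}&=h_{j\bar i,\bar lk}+R_{j\bar ip\bar l}h_{k\bar p}+R_{j\bar ik\bar l,p}\beta_{\bar p},\\
h_{j\bar i,k\bar l}-h_{j\bar i,\bar lk}&=R_{j\bar pk\bar l}h_{p\bar i}-R_{p\bar ik\bar l}h_{j\bar p}.
\end{align*}
By Lemma \ref{alg},
\begin{equation}\label{contr}
\tau Q\cdot R_{j\bar ik\bar p}h_{p\bar l}=D\tr h-Q\cdot\delta_{ji}h_{k\bar l}=\tau Q\cdot R_{j\bar ip\bar l}h_{k\bar p}.
\end{equation}
In the same way $Q\cdot R_{j\bar pk\bar l}h_{p\bar i}=Q\cdot R_{p\bar ik\bar l}h_{j\bar p}$. Pairing the three displayed identities with $Q$ proves the two formulas. The last assertion is the case $\beta=du$.
\end{proof}

\begin{lemma}\label{lin}
If $\omega$ varies with $\dot\omega=\I\p\bp u$ and $J$ is fixed, then
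$$\dot\sigma=-Lu+\sigma_pu_{\bar p}.$$
Hence the equation $\sigma=\mathrm{const}$ is elliptic if $Q(\xi\otimes\xi)>0$ for all $(1,0)$-covectors $\xi\ne0$.
\end{lemma}

\begin{proof}
Put $h_{j\bar i}=u_{j\bar i}$. In a fixed frame we have $A=g\otimes g+\tau R$, and $D$ is the polynomial in (\ref{D}) divided by $(\det g)^2$. Since $\dot R_{j\bar ik\bar l}=-h_{j\bar i,k\bar l}+R_{j\bar pk\bar l}h_{p\bar i}$, we find
$$\dot A_{j\bar ik\bar l}=A_{j\bar pk\bar l}h_{p\bar i}+\delta_{ji}h_{k\bar l}-\tau h_{j\bar i,k\bar l}.$$
By Lemma \ref{alg} and (\ref{contr}), $\dot D=Q\cdot\dot A-2D\tr h=-\tau H$. Now apply Lemma \ref{comm} with $\beta=du$.
\end{proof}

The next statement is pointwise and uses only the symmetries of the curvature tensor.

\begin{proposition}\label{pos}
If $1+\tau\calR\ge0$, then $Q(\eta)\ge0$ for all symmetric $\eta$. If in addition $m$ is odd, or $\dim\ker(1+\tau\calR)<m(m-1)/2$, then $Q(\eta)>0$ for $\eta\ne0$.
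\end{proposition}

\begin{proof}
Let $V$ be the $(1,0)$-tangent space. The Hermitian form $A_{j\bar ik\bar l}\zeta^{jk}\overline{\zeta^{il}}$ on $V\otimes V$ is the direct sum of the standard form on $\wedge^2V$ and the form $1+\tau\calR$ on $\mathrm{Sym}^2V$. Therefore
$$A_{j\bar ik\bar l}=\sum_\alpha\nu^\alpha_{jk}\overline{\nu^\alpha_{il}},$$
where the bilinear forms $\nu^\alpha$ span a space
$$W=\wedge^2V^*\oplus W_0,\qquad W_0\subset\mathrm{Sym}^2V^*,\qquad \dim W_0=\operatorname{rank}(1+\tau\calR).$$
Consider the symmetric multilinear function
$$\Delta(\nu^1,\dots,\nu^m)=\varepsilon_{j_1\cdots j_m}\varepsilon_{k_1\cdots k_m}\,\nu^1_{j_1k_1}\cdots\nu^m_{j_mk_m},$$
which satisfies $\Delta(\nu,\dots,\nu)=m!\det\nu$. By (\ref{D}),
$$Q(\eta)=\frac1{(m-1)!}\sum_{\alpha_2,\dots,\alpha_m}\bigl|\Delta(\eta,\nu^{\alpha_2},\dots,\nu^{\alpha_m})\bigr|^2\ge0 .$$
Suppose that $Q(\eta)=0$. Then
\begin{equation}\label{null}
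\frac d{ds}\Big|_{s=0}\det(\nu+s\eta)=0\qquad\text{for all }\nu\in W,
\end{equation}
and this condition does not depend on the choice of a basis of $V$.

Let $m$ be odd and $0\ne v\in V$. Choose a skew form $\nu$ with kernel $\bfC v$. In a basis starting with $v$, the left side of (\ref{null}) is a non-zero multiple of $\eta(v,v)$. Hence $\eta=0$.

Let $m$ be even, let $v,w\in V$ be independent and let $\gamma\in W_0$. Choose a skew form $\nu$ whose kernel is spanned by $v$ and $w$. The part of $\det(\nu+s'\gamma+s\eta)$ of degree two in $(s,s')$ is a non-zero multiple of the determinant of $s'\gamma+s\eta$ restricted to this kernel. The coefficient of $ss'$ vanishes by (\ref{null}), and so
$$\gamma(w,w)\,\eta(v,v)=2\gamma(v,w)\,\eta(v,w)-\gamma(v,v)\,\eta(w,w).$$
This also holds when $v$ and $w$ are dependent. If $\eta\ne0$, fix $v$ with $\eta(v,v)\ne0$. The identity then shows that $\gamma\mapsto\gamma(v,\cdot)$ is injective on $W_0$. Thus $\dim W_0\le m$, and
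$$\dim\ker(1+\tau\calR)\ge\frac{m(m+1)}2-m=\frac{m(m-1)}2 .\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{main1}}

By Proposition \ref{pos} and continuity, a smooth symmetric tensor $\eta$ satisfies
\begin{equation}\label{strict}
\int_MQ(\eta)\,\omega^m\ge0,\qquad\text{with equality only if }\eta=0 .
\end{equation}
Put $Z=\grad'\sigma$, a positive multiple of $\grad'S(J,t)$. It is holomorphic by assumption.

Let $X\in\fh(M)$. The dual $(0,1)$-form $\alpha$ satisfies $\nabla''\alpha=0$. In particular it is $\bp$-closed, and we can write $\alpha=\theta+\bp u$ with $\theta$ harmonic. Since $M$ is K\"ahler, $\theta$ is closed and $\bar\theta$ is holomorphic. Lemma \ref{comm} with $\beta=\theta$, for which $h=0$, gives
$$Lu=-Q\cdot\theta_{\bar i,\bar ljk}=-\sigma_p\theta_{\bar p}=-\overline{\bar\theta(Z)} .$$
The function $\bar\theta(Z)$ is holomorphic and vanishes at a maximum point of $\sigma$, so $Lu=0$. Taking $v=\bar u$ in (\ref{parts}) and using (\ref{strict}) we obtain $\nabla''\nabla''u=0$. Hence $\nabla''\theta=0$, and $\theta$ is parallel. This proves
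$$\fh(M)=\mathfrak a+\grad'E,$$
where $\mathfrak a\subset\fk$ is the space of parallel vector fields and $E$ is the finite dimensional space of functions $u$ with $\nabla''\nabla''u=0$.

By Lemma \ref{comm}, $T:=\overline L-L$ is differentiation along $Z-\overline Z$, which is $-\I$ times a real Killing vector field. So $T$ is self-adjoint, it preserves $E$, and
$$\grad'(Tu)=[Z,\grad'u]\qquad(u\in E).$$
Let $E=\bigoplus E_\lambda$ be the decomposition into eigenspaces of $T$. For $u\in E_\lambda$ we have $\overline Lu=\lambda u$, so by (\ref{parts})
$$\lambda\int_M|u|^2\,\omega^m=\int_MQ(\nabla'\nabla'u)\,\omega^m .$$
By (\ref{strict}) the eigenvalues are non-negative, and $E_0$ is closed under complex conjugation. For real $f\in E_0$ we have $\I\,\grad'f\in\fk$. Killing vector fields preserve $\sigma$ and hence commute with $Z$. The centralizer of $Z$ is therefore
$$\mathfrak a+\grad'E_0=\fk+\I\,\fk=\fh_0(M),$$
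and it contains $Z$. The other eigenspaces of $\mathrm{ad}\,Z$ are the spaces $\grad'E_\lambda$ with $\lambda>0$. Their sum $\mathfrak n$ is a nilpotent ideal, because the eigenvalues add under brackets. This proves (b) and (c).

The algebra $\fh_0(M)$ is reductive, being a quotient of the complexification of the compact Lie algebra $\fk$. Let $\mathfrak r\supset\fh_0(M)$ be a reductive subalgebra. Then $\mathfrak r\cap\mathfrak n$ is a nilpotent ideal of $\mathfrak r$, so it is central in $\mathfrak r$. In particular it commutes with $Z$, so it is zero and $\mathfrak r=\fh_0(M)$.

Finally let $\fk'\supset\fk$ be the Lie algebra of a compact subgroup of $\mathrm{Aut}(M)$. It contains $\I Z$. The operator $(\mathrm{ad}\,\I Z)^2$ acts on the $\lambda$-eigenspace of $\mathrm{ad}\,Z$ as $-\lambda^2$, and these numbers are distinct for $\lambda\ge0$. Hence $\fk'$ is the sum of its intersections with the eigenspaces. If $Y\in\fk'$ has eigenvalue $\lambda>0$, then $\mathrm{ad}\,Y$ is both nilpotent and semisimple. So $\lambda Y=[Z,Y]=0$, and we conclude that $\fk'\subset\fh_0(M)$.

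Modulo $\fk$, an element of $\fk'$ is now of the form $\grad'f$ with $f$ real. Its flow lies in a compact group and therefore preserves a smooth volume form $d\mu$. Differentiating $\int_Mf\,d\mu$ along the flow gives $\int_M|\nabla f|^2d\mu=0$. Thus $\fk'=\fk$, and (a) is proved. \qed

\section{Proof of Theorem \ref{main2}}

At each point of a K\"ahler manifold $M$ define a monic polynomial $P_M$ of degree $m$ by
$$P_M(s)\,\frac{\omega^m}{m!}=\sum_{k=0}^mt^kc_k\wedge\frac{(s\omega)^{m-k}}{(m-k)!}.$$
The right side is the top degree part of $(\sum t^kc_k)\wedge e^{s\omega}$. From this and $\int_0^\infty s^je^{-s}ds=j!$ we obtain
\begin{equation}\label{prod}
P_{N\times Y}=P_NP_Y,\qquad D=\int_0^\infty P_M(s)\,e^{-s}\,ds .
\end{equation}
For a curve of Gauss curvature $K$ we have $\calR=K$ and $P=s+\tau K$. On a product, $\calR$ is the direct sum of the operators of the factors and of zero on the mixed tensors. On a compact product, holomorphic vector fields and Killing vector fields are sums of such fields on the factors.

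For $r>0$ let $Y_{n,r}$ be a compact $n$-dimensional K\"ahler manifold of constant holomorphic sectional curvature with $\tau\calR=-2r$. If $t<0$ this is $\CP^n$. If $t>0$ it is a compact ball quotient, and these exist in all dimensions \cite{borel}. Its Chern forms satisfy $\sum t^kc_k=(1-r\omega)^{n+1}$, so that
$$P_{Y_{n,r}}(s)=\sum_{k=0}^n\binom{n+1}k(-r)^k\frac{n!}{(n-k)!}\,s^{n-k}.$$
Put $\mu_j=\int_0^\infty s^jP_{Y_{n,r}}(s)\,e^{-s}ds$. The binomial theorem gives
\begin{equation}\label{mu}
\mu_0=n!\,\bigl((1-r)^{n+1}-(-r)^{n+1}\bigr),\qquad \mu_1=(n+1)!\,(1-r)^n .
\end{equation}
Let $C$ be $\CP^1$ with a metric that has no non-zero Killing vector field, scaled so that its curvature satisfies $|\tau K|<1$.

(a) Take $n=m-1$, $r=1/2$ and $M=C\times Y_{n,r}$. Since $n$ is odd, $\mu_0=0$, and $D=\mu_1+\tau K\mu_0$ is constant. The operator $1+\tau\calR$ is semi-positive with kernel $\mathrm{Sym}^2T'Y_{n,r}$, which has dimension $m(m-1)/2$. The non-zero holomorphic vector fields of $C$ do not belong to $\fk+\I\,\fk$.

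(b) Take $n=m-2$ and $r\in(1/2,1)$ with $2r\le1+\epsilon$. Since $n$ is odd, $\mu_0<0<\mu_1$. Let $C'$ be a compact curve of constant curvature $K'$ with $\tau K'=-\mu_1/\mu_0>0$, and put $M=C\times C'\times Y_{n,r}$. By (\ref{prod}) the coefficient of $\tau K$ in $D$ is $\mu_1+\tau K'\mu_0=0$, so $D$ is constant. We have $\tau\calR\ge-2r$, and we conclude as in (a).

(c) Fix $r$ as in (b), and let $N$ be a K\"ahler surface. By (\ref{prod}), on $N\times Y_{n,r}$ we have
$$(D-\mu_2)\,\frac{\omega_N^2}2=\mu_1t\,\bigl(c_1(N)\wedge\omega_N+t'c_2(N)\bigr),\qquad t'=\frac{\mu_0}{\mu_1}\,t .$$
Thus $D$ is constant if $N$ has constant $S(J,t')$. By (\ref{mu}),
$$\frac{\mu_0}{\mu_1}=\frac{1-r}{n+1}\left(1-\Bigl(\frac{-r}{1-r}\Bigr)^{n+1}\right).$$
As $r/(1-r)>1$, the absolute value of this ratio tends to infinity with $n$. Choose the sign of $t$ so that $t'>0$.

Fix one of the metrics of Theorem \ref{main3}, whose proof in Section \ref{ansatz} does not use the present section. Let $N$ be this surface, scaled so that the exceptional curve has area $t'$. By scale invariance the supremum of the operator norm of $t'\calR_N$ does not depend on $n$. So the norm of $\tau\calR_N$ is at most $1$ for large $n$. Then $M=N\times Y_{n,r}$ satisfies the required bound, and $\fh(M)$ has the non-reductive direct summand $\fh(N)$.

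(d) Let $n=\dim N$ and let $r_1,\dots,r_n>0$ be the zeros of the Laguerre polynomial of degree $n$. Let $Y$ be the product of $n$ curves of genus two with constant curvatures $-r_i/\tau$. Then $P_Y=\prod(s-r_i)$ is orthogonal, with respect to $e^{-s}ds$ on $(0,\infty)$, to all polynomials of degree less than $n$. Hence on $N\times Y$
$$D=\int_0^\infty P_NP_Y\,e^{-s}ds=\int_0^\infty s^nP_Y\,e^{-s}ds,$$
which is constant. Since $\fh(Y)=0$, the proof is complete. \qed

\section{Proofs of Theorems \ref{main3} and \ref{main4}}\label{ansatz}

Let $z\in\bfC^{n_0+1}$ and $\tilde z\in\bfC^{n_1+1}$ be homogeneous coordinates on $\CP^m$, where $m=n_0+n_1+1$. On the set where $z\ne0$ and $\tilde z\ne0$ consider
$$\omega=\I\p\bp\bigl(\log|\tilde z|^2+F(\rho)\bigr),\qquad \rho=\log\frac{|z|^2}{|\tilde z|^2}.$$
Put $x=dF/d\rho$, $y=1-x$ and $\varphi=d^2F/d\rho^2$. We regard $\varphi$ as a function of $x$, and primes on functions denote $d/dx$.

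Use the chart $z=e^\zeta(1,\xi)$, $\tilde z=(1,\tilde\xi)$. By unitary symmetry it suffices to compute where $\xi=0$ and $\tilde\xi=0$. The vector field $\grad'x=\p/\p\zeta$ is holomorphic and has square length $\varphi$. At these points it is orthogonal to the $\xi$- and $\tilde\xi$-directions. For fixed $\zeta$ the K\"ahler potential is, up to a constant and terms of order six,
$$x|\xi|^2+y|\tilde\xi|^2-\tfrac12\bigl(x|\xi|^4+y|\tilde\xi|^4-\varphi\,(|\xi|^2-|\tilde\xi|^2)^2\bigr).$$
So a tangent vector $v=(\xi,\tilde\xi)$ in these directions has $|v|^2=x|\xi|^2+y|\tilde\xi|^2$ and
\begin{equation}\label{base}
R(v,\bar v,v,\bar v)=2x|\xi|^4+2y|\tilde\xi|^4-2\varphi\,(|\xi|^2-|\tilde\xi|^2)^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main3}]
Take $n_0=1$ and $n_1=0$, so that $\tilde\xi$ is absent and $\omega$ is a form on $\bfC^2\setminus\{0\}$. Let $b>1$. We use Calabi's criterion \cite{calabi82,HS}: if $\varphi$ is smooth on $[1,b]$, positive on $(1,b)$, and
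\begin{equation}\label{bdry}
\varphi(1)=\varphi(b)=0,\qquad\varphi'(1)=1,\qquad\varphi'(b)=-1,
\end{equation}
then $\omega$ extends to a smooth K\"ahler form on the blow-up of $\CP^2$ at the origin. The exceptional curve has area $2\pi$ and a line has area $2\pi b$. Up to scale this gives every K\"ahler class, so it suffices to treat these classes with $\tau=1$.

Let $e_1$ and $e_2$ be the unit vectors along $\p/\p\zeta$ and $\p/\p\xi$. Along the curve $\xi=0$ the metric is $\mathrm{diag}(\varphi,x)$, and $d/d\rho=\varphi\,d/dx$. Together with (\ref{base}) this gives
$$R_{1\bar11\bar1}=-\varphi'',\qquad B:=R_{1\bar12\bar2}=-\Bigl(\frac\varphi x\Bigr)',\qquad R_{2\bar22\bar2}=\frac{2(x-\varphi)}{x^2}.$$
Invariance under rotations of $\xi$ shows that, up to the K\"ahler symmetries, no other component is non-zero. Write $\varphi=x(x+2-w)/2$ with a function $w(x)$. Then
$$a_1:=1+R_{1\bar11\bar1}=\frac{(xw)''}2,\qquad a_2:=1+R_{2\bar22\bar2}=\frac wx,\qquad 1+2B=w',$$
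and by (\ref{D})
\begin{equation}\label{D2}
D=a_1a_2+(1+B)^2+B^2=a_1a_2+\frac{1+w'^2}2=\frac12+\frac{(xw^2)''}{4x}.
\end{equation}

Define $w>0$ by
$$w^2=\frac{(b+3)x^3-12x+8b}{(b-1)\,x},\qquad\text{and put}\quad k=\frac{b+3}{b-1}>1 .$$
The numerator is increasing on $[1,b]$ and equals $9(b-1)$ at $x=1$, so $w$ is smooth on $[1,b]$. By (\ref{D2}), $D=(1+3k)/2$ is constant. From the factorization
$$(x+2)^2-w^2=\frac{4(x-1)(b-x)(x+2)}{(b-1)\,x}$$
we see that $w=x+2$ at both endpoints and that
$$\varphi=\frac{2(x-1)(b-x)(x+2)}{(b-1)(x+2+w)} .$$
This function is positive on $(1,b)$ and satisfies (\ref{bdry}). The metric is thus constructed. The Lie algebra $\fh(M)$ is the stabilizer $\mathfrak{gl}_2\ltimes\bfC^2$ of a point of $\CP^2$, which is not reductive.

We turn to the curvature bounds. A direct computation gives
$$w^2(k-w'^2)=\frac4{(b-1)^2}\left(\frac{4b(b+3)}x-3(b+3)-\frac{4b^2}{x^4}\right).$$
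The last factor is a concave function of $1/x$. It equals $9(b-1)>0$ at $x=1$ and $b+3-4/b^2>0$ at $x=b$. Hence $w'^2<k$ on $[1,b]$, and by (\ref{D2})
$$a_1a_2=\frac{3k-w'^2}2>k>w'^2 .$$
Since $a_2>0$, every $v\ne0$ satisfies
$$|v|^4+R(v,\bar v,v,\bar v)=a_1|v_1|^4+2w'|v_1|^2|v_2|^2+a_2|v_2|^4>0 .$$
This is the bound on the holomorphic sectional curvature. For $m=2$ the same expression with $v=(-\xi_2,\xi_1)$ is $Q(\xi\otimes\xi)$, so the equation is elliptic by Lemma \ref{lin}.

Finally $ww''=k-w'^2+8b/((b-1)x^3)>0$ and $w'(1)=-1$. Therefore $w'\ge-1$, that is, $B\ge-1$. For unit vectors $u$ and $v$ it follows that
\begin{align*}
1+R(u,\bar u,v,\bar v)&=a_1|u_1v_1|^2+a_2|u_2v_2|^2+(1+B)\bigl(|u_1v_2|^2+|u_2v_1|^2\bigr)\\
&\qquad+2B\operatorname{Re}(u_1\bar u_2\bar v_1v_2)\\
&\ge2\bigl(\sqrt{a_1a_2}+1+B-|B|\bigr)\,|u_1u_2v_1v_2|\ \ge\ 0 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
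Take $n_0,n_1\ge1$. Let $\psi$ be a small smooth function on $[0,1]$, and put
$$\varphi=xy+x^2y^2\psi(x).$$
The case $\psi=0$ is the Fubini--Study metric. In general $\rho=\int dx/\varphi$ differs from $\log(x/y)$ by a smooth function on $[0,1]$. So $x$ is related to the Fubini--Study moment map $|z|^2/(|z|^2+|\tilde z|^2)$ by a diffeomorphism of $[0,1]$, and $F$ differs from the Fubini--Study potential by a smooth function of $x$. Hence $\omega$ is a smooth K\"ahler form in the Fubini--Study class.

Let $e_1$ be the unit vector along $\grad'x$. By (\ref{D}), $G:=Q^{1\bar11\bar1}$ is the function $D$ formed in dimension $m-1$ from the restriction of $A$ to $e_1^\perp$. By (\ref{base}) the curvature tensor restricted to $e_1^\perp$ has Calabi operator
\begin{equation}\label{Gamma}
2-2\psi\,\Gamma\otimes\Gamma,\qquad\Gamma=\mathrm{diag}(yI_{n_0},-xI_{n_1}).
\end{equation}
Thus $G=G(\tau,x,\psi)$ is a polynomial in its three arguments. By (\ref{mu}) with $n=m-1$ and $r=-\tau$,
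$$G(\tau,x,0)=(m-1)!\,\bigl((1+\tau)^m-\tau^m\bigr).$$
As $m$ is even, this vanishes exactly when $\tau=-1/2$.

For $\tau=-1/2$ and $\psi=0$, consider the form $Q$ of the restriction to $e_1^\perp$. It is positive definite on symmetric tensors by Proposition \ref{pos}, because $m-1$ is odd. It is also $U(m-1)$-invariant, so it is a positive multiple of the standard form. Hence there is a constant $c>0$ with
$$\frac{\p G}{\p\psi}\bigl(-\tfrac12,x,0\bigr)=c\,\bigl((\tr\Gamma)^2+\tr\Gamma^2\bigr)\ge c\,(x^2+y^2)>0\qquad(0\le x\le1).$$
By the implicit function theorem, for $\tau$ near $-1/2$ the equation
\begin{equation}\label{root}
\int_0^1G(\tau,x,s\psi)\,ds=0
\end{equation}
has a small solution $\psi(x)$, smooth on $[0,1]$. It is nowhere zero if $\tau\ne-1/2$.

We claim that the corresponding metric has constant $\sigma$. Consider the metrics with profiles $\varphi_s=xy+s\,x^2y^2\psi$ for $0\le s\le1$, and their potentials $F_s$. Put $u=\p F_s/\p s$, and regard $u$ and $\sigma_s$ as functions of $x=dF_s/d\rho$. The Legendre transform of $F_s$ has second derivative $1/\varphi_s$ and $s$-derivative $-u$. Therefore
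$$\varphi_s^2\,u''=\frac{\p\varphi_s}{\p s}=x^2y^2\psi .$$
At a fixed point of $M$ we have $\p x/\p s=\varphi_su'$, while $\sigma_pu_{\bar p}=\varphi_s\sigma_s'u'$. So Lemma \ref{lin} says that $\p\sigma_s/\p s=-Lu$ at fixed $x$.

Since $\grad'x$ is holomorphic, $\nabla'\nabla'f=f''\,\p x\otimes\p x$ for every smooth function $f$ of $x$. The push-forward of the volume form by $x$ is a constant multiple of $x^{n_0}y^{n_1}dx$, independent of $s$. Hence (\ref{parts}) gives
$$\frac d{ds}\int_0^1f\,\sigma_s\,x^{n_0}y^{n_1}dx=-\int_0^1f''\,\psi\,G(\tau,x,s\psi)\,x^{n_0+2}y^{n_1+2}dx .$$
By (\ref{root}) the integral of the right side over $0\le s\le1$ is zero. As $f$ is arbitrary, $\sigma_1=\sigma_0$, which is constant. This proves the claim.

For $\tau\ne-1/2$, (\ref{Gamma}) shows that the metric does not have constant holomorphic sectional curvature. If $\fh(\CP^m)=\fk+\I\,\fk$ held, then $\dim\fk\ge m^2+2m$. The group of holomorphic isometries would then be conjugate to $PU(m+1)$, and the holomorphic sectional curvature would be constant. So the metric is a counterexample. Since $\tau=-1/2$ means $t=-\pi$, the theorem follows.
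\end{proof}

\begin{thebibliography}{99}

\bibitem{bando} S. Bando, \emph{An obstruction for Chern class forms to be harmonic}, Kodai Math. J. 29 (2006), 337--345.

\bibitem{borel} A. Borel, \emph{Compact Clifford--Klein forms of symmetric spaces}, Topology 2 (1963), 111--122.

\bibitem{BD} D. G. Boulware and S. Deser, \emph{String-generated gravity models}, Phys. Rev. Lett. 55 (1985), 2656--2660.

\bibitem{calabi82} E. Calabi, \emph{Extremal K\"ahler metrics}, Seminar on Differential Geometry, Ann. of Math. Studies 102, Princeton Univ. Press, 1982, 259--290.

\bibitem{calabi85} E. Calabi, \emph{Extremal K\"ahler metrics II}, Differential Geometry and Complex Analysis, Springer, 1985, 95--114.

\bibitem{DFR} T. Diez, A. Futaki and T. S. Ratiu, \emph{Cartan geometry and infinite-dimensional Kempf--Ness theory}, arXiv:2405.20864.

\bibitem{DR} T. Diez and T. S. Ratiu, \emph{Norm-squared of the momentum map in infinite dimensions with applications to K\"ahler geometry and symplectic connections}, arXiv:2405.13308.

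\bibitem{donaldson} S. K. Donaldson, \emph{Remarks on gauge theory, complex geometry and 4-manifold topology}, Fields Medallists' Lectures, World Scientific, 1997, 384--403.

\bibitem{finski} S. Finski, \emph{On characteristic forms of positive vector bundles, mixed discriminants and pushforward identities}, arXiv:2009.13107.

\bibitem{fujiki} A. Fujiki, \emph{Moduli space of polarized algebraic manifolds and K\"ahler metrics}, Sugaku Expositions 5 (1992), 173--191.

\bibitem{futaki06} A. Futaki, \emph{Harmonic total Chern forms and stability}, Kodai Math. J. 29 (2006), 346--369.

\bibitem{futaki08} A. Futaki, \emph{Holomorphic vector fields and perturbed extremal K\"ahler metrics}, J. Symplectic Geom. 6 (2008), 127--138.

\bibitem{HS} A. D. Hwang and M. A. Singer, \emph{A momentum construction for circle-invariant K\"ahler metrics}, Trans. Amer. Math. Soc. 354 (2002), 2285--2325.

\bibitem{pingali} V. P. Pingali, \emph{A note on higher extremal metrics}, Trans. Amer. Math. Soc. 370 (2018), 6995--7010.

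\bibitem{sompurkar} R. S. Sompurkar, \emph{Existence of higher extremal K\"ahler metrics on a minimal ruled surface}, arXiv:2302.07127.

\bibitem{wang} L.-J. Wang, \emph{Hessians of the Calabi functional and the norm function}, Ann. Global Anal. Geom. 29 (2006), 187--196.

\end{thebibliography}

\end{document}
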